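\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Adot}{\mathbf A^\bullet}
\newcommand{\Fdot}{\mathbf F^\bullet}
\newcommand{\Gdot}{\mathbf G^\bullet}
\newcommand{\strat}{{\mathfrak S}}
\newcommand{\tstrat}{{\mathfrak T}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title{A Direct Proof of Massey's Theorems on\\ Enriched Polar Curves and Discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

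\begin{document}

\baselineskip = 14pt

\maketitle

\begin{abstract}
Massey showed that the enriched relative polar curve of two analytic functions $f$ and $g$ determines the support of the iterated cycles $\phi_g\psi_f\Fdot$ of a constructible complex, and their stalks at isolated points of the support. We prove this in full generality from one count of Morse points on a fiber of $f$. The proof uses no formula for the characteristic cycle of nearby or vanishing cycles, no index theorem, and no perverse cohomology. The same ingredients give short proofs of Massey's discriminant theorem and its corollary.
\end{abstract}

\sloppy

\section{L\^e's Attaching Result and Massey's Generalization}\label{sec:intro}

Let $f$ and $g$ be complex analytic functions on an open set $\U\subseteq\C^{n+1}$, both vanishing at the origin. When $g$ is a generic linear form, a theorem of L\^e \cite{leattach} builds the Milnor fiber of $f$ from its slice by $V(g)$ by attaching $n$-cells, one for each point in which the fiber meets the relative polar curve. In \cite{enrichpolar}, Massey extended the cohomological form of this result to singular spaces, non-generic $g$, and constructible coefficients. Our purpose is to give a simpler proof of his extension. We begin with the notation needed to state it.

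Let $X\subseteq\U$ be a closed analytic set containing $\0$. Fix a Whitney stratification $\strat$ of $X$, with connected strata, in which $X\cap V(f)$ is a union of strata. Let $R$ be a regular Noetherian ring of finite Krull dimension, and let $\Fdot$ be a bounded $\strat$-constructible complex of $R$-modules. All complexes are extended by zero to $\U$. We abbreviate
$$\Phi(\Fdot):=\phi_g[-1]\psi_f[-1]\Fdot .$$

A stratum $S$, with normal slice $\mathbb N_S$ and complex link $\mathbb L_S$, has {\it Morse modules} $m^k_S(\Fdot):=\hyp^{k-\dim S}(\mathbb N_S,\mathbb L_S;\Fdot)$. It is {\it visible} if one of these is non-zero. Write $\strat^o$ for the set of visible strata on which $f$ is not constant.

Let $\pi:T^*\U\to\U$ be the projection. For an analytic function $q$, the {\it relative conormal variety} is
$$\Lambda^q_S:=\overline{T^*_S\U+\C\,dq}.$$
It is conic and analytic, and it is irreducible of dimension $n+2$ if $q_{|_S}$ is not constant. Put
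$$\Lambda:=\bigcup_{S\in\strat^o}\Lambda^f_S,\qquad \Gamma:=\{x\in\U\ |\ d_xg\in\Lambda\},\qquad Z:=V(f)\cap\Gamma .$$
Thus $\Gamma$ is Massey's {\it relative polar set}. For $S\in\strat^o$, the {\it polar cycle} $\Gamma_S:=\pi_*(\Lambda_S^f\cdot\im dg)$ is defined wherever this intersection is proper, that is, one-dimensional. The {\it graded, enriched polar curve} is, in degree $k$, the formal sum $\sum_S m^k_S(\Fdot)\,\Gamma_S$. The condition $\dim_\0Z\leq0$ includes the case $\0\notin Z$.

Throughout, $B$ is the closed ball of radius $\epsilon$ about $\0$.

\begin{main}[\cite{enrichpolar}, Lemma 3.10 and Theorem 3.12]\label{main1}\
\begin{enumerate}
\item Near the origin, $\supp\Phi(\Fdot)=Z\subseteq V(g)$. In particular, the conditions $\dim_\0\supp\Phi(\Fdot)\leq 0$, $\dim_\0Z\leq0$, and $\dim_\0V(f,g)\cap\Gamma\leq0$ are equivalent.
\item If $\dim_\0Z\leq 0$, then the cycles $\Gamma_S$ are defined near $\0$ and, for $0<|\xi|\ll|\nu|\ll\epsilon\ll1$,
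\begin{align*}
H^k(\Phi(\Fdot))_\0\ &\cong\ \hyp^{k-1}\big(B\cap f^{-1}(\xi),\,B\cap f^{-1}(\xi)\cap g^{-1}(\nu);\,\Fdot\big)\\
&\cong\ \bigoplus_{S\in\strat^o}m^k_S(\Fdot)^{\,j_S},\qquad\text{where } j_S:=(\Gamma_S\cdot V(f))_\0 .
\end{align*}
\end{enumerate}
\end{main}

The last module is, by definition, the enriched intersection at $\0$ of $V(f)$ with the degree $k$ part of the polar curve.

Next, let $\Sigma$ be the analytic set of points at which $a\,df+b\,dg$ lies in the micro-support $SS(\Fdot)$ for some $(a,b)\neq(0,0)$. The local {\it discriminant} is $\Delta:=(g,f)(B\cap\Sigma)$.

\begin{main}[\cite{enrichpolar}, Theorem 4.13]\label{main2}
If $\dim_\0Z\leq0$, then for every small $\epsilon$ there is an open bidisk about $\0\in\C^2$ on which $R(g,f)_*(\Fdot_{|_B})$ is complex analytically constructible, with strata $\{\0\}$, $\Delta-\{\0\}$, and the complement of these.
\end{main}

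\bigskip

\noindent{\bf Summary of the Earlier Proofs}

\medskip

In \cite{enrichpolar}, Main Theorem \ref{main1} is a brief deduction from three theorems of \cite{singenrich}. These compute the enriched characteristic cycle of nearby cycles, the stalk of vanishing cycles with isolated support, and the support of vanishing cycles. The work lies in these three theorems, each of which is a special case of Main Theorem \ref{main1} (see Remark \ref{rem:recover}). The first refines Ginsburg's formula \cite{ginsburg} for ordinary characteristic cycles, of which Fernandes, Kudomi, and Takeuchi \cite{fkt} have recently given a sheaf-theoretic treatment. The other two go back to \cite{micromorse}, where the support theorem is obtained from characteristic cycle results by means of perverse cohomology and changes of coefficient field. Main Theorem \ref{main2} is then proved by a separate, long analysis near the sphere (\cite{enrichpolar}, Lemma 4.12), which involves the micro-supports of $\psi_f\Fdot$, $\psi_g\Fdot$, and $\psi_g\psi_f\Fdot$.

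There are also direct arguments on the Milnor fiber, in Massey's earlier paper \cite{hypercohom} and in the work of L\^e, Nu\~no-Ballesteros, and Seade \cite{lns}. Their hypotheses restrict the critical points on all strata, visible or not.

\bigskip

\noindent{\bf Summary of the Present Proof}

\medskip

We never compute the micro-support of a complex of nearby or vanishing cycles. Three observations take the place of such computations.

First, Thom's $a_f$ condition and compactness give, in a few lines, the control that we need on the sphere; this is condition $(\dagger)$ of Section \ref{sec:main}. Second, on a fiber of $f$, we make $g$ Morse by a perturbation supported near the polar curve. The pair of spaces under study then does not move, so no deformation argument is needed, and critical points on invisible strata can be ignored. Third, the resulting formula is a direct sum, in which nothing cancels. Applied on a normal slice to $Z$, it therefore determines the support.

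The individual devices are known. Splitting a relative cohomology group over the critical values of a Morsification is an argument of Siersma \cite{siersma}, adapted to sheaves in \cite{hypercohom} and \cite{micromorse}; Proposition \ref{prop:count} is a version of it with a cut-off function. Reduction to a normal slice is mentioned in \cite{critpts}, where it is set aside because of the invisible strata. The two lemmas of Section \ref{sec:basics} are classical, and we include their proofs. What we add is the observation that these suffice for both theorems.

\section{Basics of Micro-supports and Transversality}\label{sec:basics}

We identify a complex covector with its real part, and put $r:=|z_0|^2+\dots+|z_n|^2$. In an expression such as $c\,dr+a\,df+b\,dg$, the number $c$ is real, while $a$ and $b$ are complex. For a closed set $K$, we write $\Adot_K$ for the restriction of $\Adot$ to $K$, extended by zero. A {\it corner} is a subset $Q\subseteq\R^m$, $m\geq0$, which is a product of copies of $\{0\}$ and $(-\infty,0]$.

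Besides Thom's first isotopy lemma and the elementary properties of proper intersections, we use the following textbook facts. In (B) and (C), $\Adot$ is constructible with respect to a complex Whitney stratification, and $q$ is analytic.

\medskip

\noindent{\bf (A) Micro-supports} (\cite{kashsch}, 5.1.2, 5.4.4, 5.4.5, 5.4.14). The set $SS(\Adot)$ is closed. If $h$ is a smooth real function and $d_xh\notin SS(\Adot)$, then $(R\Gamma_{\{h\geq h(x)\}}\Adot)_x=0$. If a smooth map $q$ is proper on $\supp\Adot$, then every covector of $SS(Rq_*\Adot)$ pulls back into $SS(\Adot)$ at some point of the fiber. A complex whose micro-support lies in the zero-section has locally constant cohomology. Finally, if $h:\U\to\R^m$ is a submersion, $Q$ is a corner, and no non-trivial combination of the $dh_i$ lies in $SS(\Adot)$, then $SS(\Adot_{h^{-1}(Q)})\subseteq SS(\Adot)+\sum_i\R\,dh_i$.

\medskip

\noindent{\bf (B) Morse points} (\cite{stratmorse}, II.6.A; \cite{schurbook}, Chapter 5). Call $x\in S$ a {\it Morse point} of $q$ if $\im dq$ meets $T^*_S\U$ transversely at $d_xq$, and $d_xq$ is in the conormal closure of no other stratum. At such a point,
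$$H^k\big(R\Gamma_{\{\re q\geq \re q(x)\}}\Adot\big)_x\cong m^k_S(\Adot).$$
Moreover, $SS(\Adot)$ is the union of the $\overline{T^*_S\U}$ over the visible strata. (It is a complex Lagrangian subset of $\bigcup_ST^*_S\U$, and so it is determined at generic covectors; see \cite{kashsch}, 8.5.5 and 6.6.1.)

\medskip

\noindent{\bf (C) Milnor fibers} (\cite{relmono}; \cite{schurbook}, Chapters 4 and 5). Suppose that $q(\0)=0$. Near $\0$, the stratified critical points of $q$ lie in $V(q)$. Let $D$ be the closed disk of radius $\delta$ about $0$, where $0<\delta\ll\epsilon\ll1$. Then $\partial B$ is transverse to every stratum $S$, and $q$ is a submersion on $S$ and on $S\cap\partial B$ at the points of $B\cap q^{-1}(D-\{0\})$. The restriction $\hyp^*(B;\Adot)\to\hyp^*(B\cap q^{-1}(D);\Adot)$ is an isomorphism and, for $\nu\in D-\{0\}$,
\begin{align*}
H^*(\psi_q\Adot)_\0&\cong\hyp^*(B\cap q^{-1}(\nu);\Adot),\\
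H^*(\phi_q[-1]\Adot)_\0&\cong\hyp^*(B,B\cap q^{-1}(\nu);\Adot).
\end{align*}
The functors $\psi_q$ and $\phi_q$ commute with proper push-forward. They preserve constructibility with respect to a Whitney stratification in which the zero set of $q$ is a union of strata.

\bigskip

Our first lemma is the existence of $a_f$ stratifications, due to Hironaka \cite{hironaka}. The proof by the canonical $1$-form is also well known; compare \cite{hms}.

\begin{lem}\label{lem:af}
There is a Whitney refinement $\tstrat$ of $\strat$, in which $X\cap V(f)$, $X\cap V(g)$, and $\Gamma$ are unions of strata, with the following property. For $q\in\{f,g\}$, $S\in\strat$, and $T\in\tstrat$ with $T\subseteq V(q)$,
$$\Lambda^q_S\cap\pi^{-1}(T)\subseteq T^*_T\U .$$
\end{lem}

\begin{proof}
If $q_{|_S}$ is constant, the inclusion follows from Whitney's condition (a). Otherwise, the canonical form $\alpha=\sum w_i\,dz_i$ satisfies $\alpha\wedge dq=0$ on a dense open subset of $\Lambda^q_S$, and hence on the smooth part of its normalization. The normalization is smooth at a generic point of the divisor $q=0$, and there $q=t^e$ for a local coordinate $t$. Thus $\alpha\wedge dt=0$, and $\alpha$ restricts to zero on $t=0$.

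As the normalization map is finite and onto, $\alpha$ vanishes generically on each component $E$ of $\Lambda_S^q\cap\pi^{-1}(V(q))$. Since $E$ is conic, $Y:=\pi(E)$ is analytic. Since $E\to Y$ is generically submersive, $E\subseteq\overline{T^*_{Y_{\rm reg}}\U}$. Choose $\tstrat$ so that these sets $Y$, which form a locally finite family, are also unions of strata, and apply Whitney's condition (a).
\end{proof}

Fix $\tstrat$. Shrink $\U$ so that there are finitely many strata, and so that $f$ and $g$ have no $\tstrat$-critical points outside of their respective zero sets. (Strata may become disconnected; this is harmless, as the pieces have the same Morse modules.) We record three consequences.

By Lemma \ref{lem:af}, every point of $Z$ is a $\tstrat$-critical point of $g$, and so
\begin{equation}\label{eq:ZinVg}
Z\subseteq V(g).
\end{equation}
Outside of $V(q)$, we have $dq\notin\overline{T^*_S\U}$, so that $\overline{T^*_S\U}+\C\,dq$ is closed and equals $\Lambda^q_S$. In particular,
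\begin{equation}\label{eq:offV}
\Lambda=SS(\Fdot)+\C\,df\quad\text{over }\U-V(f).
\end{equation}
Finally, for $S\in\strat^o$, the part of $\Lambda_S^f$ over $S$ is the vector bundle $T^*_S\U+\C\,df$. The remainder,
$$E_S:=\Lambda^f_S-\pi^{-1}(S),$$
is a conic analytic set of dimension at most $n+1$.

\begin{defn}
Let $q\in\{f,g\}$. A closed set $K\subseteq\U$ is {\bf transverse along $V(q)$} if, near each $x\in K\cap X\cap V(q)$, it has the form $h^{-1}(Q)$, where $Q$ is a corner, $h(x)=0$, and $h$ is a smooth map which is a submersion on the $\tstrat$-stratum through $x$.
\end{defn}

Our second lemma is a standard base change property; compare \cite{schurbook}, Section 4.3.

\begin{lem}\label{lem:transverse}
Let $K$ be transverse along $V(q)$.
\begin{enumerate}
\item If $\Adot$ is $\tstrat$-constructible, then $(\psi_q\Adot)_K\cong\psi_q(\Adot_K)$ and $(\phi_q\Adot)_K\cong\phi_q(\Adot_K)$.
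\item If $K$ is compact, then $R\Gamma(K;\psi_q\Fdot)\cong R\Gamma(K\cap q^{-1}(\xi);\Fdot)$ for all small $\xi\neq0$, compatibly with restriction from one such set to another.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ and $h$ be as in the definition. By the isotopy lemma, $x$ has a basis of neighborhoods in $X$ of the form $W=W'\times I$, where $I$ is an open cube, $h$ is the projection to $I$, and the strata are products. The infinite cyclic cover of $W-V(q)$, which defines $\psi_q$, is then a product as well. The cohomology sheaves of $\Adot$ are constant along $I$, and both $I$ and $I\cap Q$ are convex. Hence replacing $I$ by $I\cap Q$ does not change the hypercohomology of the cover. Thus the natural map $(\psi_q\Adot)_K\to\psi_q(\Adot_K)$ is an isomorphism on stalks. The triangle defining $\phi_q$ gives the rest of Item 1.

By Lemma \ref{lem:af}, no non-trivial combination of the $dh_i$ lies in any $\Lambda^q_S$ at $x$; as these sets are closed and conic, the same holds near $x$. Suppose that $a\,dq\in SS(\Fdot_K)$ at a nearby point outside of $V(q)$. By (A), $a\,dq+\sum\lambda_i\,dh_i\in SS(\Fdot)$ for some $\lambda$. This forces $\lambda=0$, and then $a=0$. Since $K$ is compact, (A) shows that $Rq_*\Fdot_K$ has locally constant cohomology on a small punctured disk. Its stalk at $\xi$ therefore computes its nearby cycles, which are $R\Gamma(\U;\psi_q(\Fdot_K))$. Item 2 now follows from Item 1. Once an argument of $\xi$ is fixed, all of these maps are natural in $K$.
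\end{proof}

\section{The Morse Count and the First Main Theorem}\label{sec:main}

We begin in one variable $u$.

\begin{lem}\label{lem:disk}
Let $D\subseteq\C$ be a closed disk, let $\nu\in\Int D$, and let $C\subseteq\Int D$ be finite. If a bounded complex $\Gdot$ on $\C$ has locally constant cohomology near each point of $D-C$, then
$$\hyp^k(D,\{\nu\};\Gdot)\ \cong\bigoplus_{y\in C-\{\nu\}}H^k\big(R\Gamma_{\{\re u\geq\re y\}}\Gdot\big)_y .$$
\end{lem}

\begin{proof}
Join $\nu$ to the points $y\in C-\{\nu\}$ by arcs $\gamma_y$ in $\Int D$ which meet only at $\nu$ and arrive at $y$ from the left. The disk shrinks onto the union of $\nu$ and the arcs without crossing $C$, so we may replace $D$ by this union. The relative cohomology then splits as $\bigoplus_y\hyp^k(\gamma_y,\{\nu\};\Gdot)$. Both $R\Gamma(\gamma_y,\{\nu\};\Gdot)$ and $(R\Gamma_{\{\re u\geq\re y\}}\Gdot)_y$ are the cone, shifted by $[-1]$, of the map from $\Gdot_y$ to the stalk at a point just to the left of $y$.
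\end{proof}

\begin{prop}\label{prop:count}
Let $\Adot$ be constructible with respect to a Whitney stratification of an analytic subset of $\U$. Let $q$ be analytic, let $D$ be a closed disk, and let $\nu\in\Int D$. Assume that
\begin{enumerate}
\item[a.] at points of $\partial B\cap q^{-1}(D-\{\nu\})$, $c\,dr+b\,dq\in SS(\Adot)$ implies $b=c=0$;
\item[b.] the set $P:=\{x\in B\cap q^{-1}(D-\{\nu\})\ |\ d_xq\in SS(\Adot)\}$ is finite, and $q(P)\subseteq\Int D$.
\end{enumerate}
Then, with $n_S:=\sum_{x\in P}\big(\overline{T^*_S\U}\cdot\im dq\big)_{d_xq}$,
$$\hyp^k\big(B\cap q^{-1}(D),\,B\cap q^{-1}(\nu);\,\Adot\big)\ \cong\bigoplus_{S\ {\rm visible}}m^k_S(\Adot)^{\,n_S}.$$
\end{prop}

\begin{proof}
By our assumptions, $P$ lies in the open set $\Int B\cap q^{-1}(\Int D-\{\nu\})$. Choose a smooth function $\chi$ with compact support in this set, equal to $1$ on an open neighborhood $W$ of $P$. For a small linear form $l$, put
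$$q':=q+\chi\, l .$$
Then $q'$ still maps $\supp\chi$ into $\Int D-\{\nu\}$. Hence $q$ and $q'$ have the same inverse images of $D$ and of $\nu$, and the module that we want is $\hyp^k(D,\{\nu\};\Gdot)$, where $\Gdot:=Rq'_*\Adot_B$.

Let $P'$ be the set of points over $D-\{\nu\}$ at which $d\re(bq')\in SS(\Adot_B)$ for some $b$ with $|b|=1$. By Assumption a and (A), $P'$ misses $\partial B$. By the definition of $P$, it misses $\Int B-\supp\chi$. It misses the compact set $\supp\chi-W$ when $l=0$, and hence also when $l$ is small. Thus $P'\subseteq W$, where $q'=q+l$ is analytic.

Consider $\theta:T^*\U\to\C^{n+1}$, given by $\theta(x,\eta)=\eta-d_xq$. By Sard's theorem, we may take $l$ to be a regular value of $\theta$ on each $T^*_S\U$, and to lie outside of the images of the sets $\overline{T^*_S\U}-T^*_S\U$, which have dimension at most $n$. All points of $P'$ are then Morse points of $q'$. If $S$ is visible, the zeros of $\theta$ on $\overline{T^*_S\U}\cap\pi^{-1}(\overline W)$ lie over $P$ and have total multiplicity $n_S$. By conservation of number, exactly $n_S$ points of $P'$ lie on $S$. No point of $P'$ lies on an invisible stratum.

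By (A), Lemma \ref{lem:disk} applies with $C=q'(P')\cup\{\nu\}$. By proper base change, its summand at $y$ is
$$\hyp^k\big(q'^{-1}(y);\,R\Gamma_{\{\re q'\geq\re y\}}\Adot_B\big).$$
On $q'^{-1}(y)$, the coefficient complex vanishes outside of the finite set $P'$, by (A). By (B), each point of $P'\cap S$ contributes one copy of $m^k_S(\Adot)$.
\end{proof}

We now prove Main Theorem \ref{main1}, starting with the formula.

\begin{proof}[Proof of Item 2]
Every component of $\Lambda^f_S\cap\im dg$ has dimension at least $(n+2)+(n+1)-(2n+2)=1$. Since $\dim_\0Z\leq0$, the germ of $\Gamma$ is empty or is a curve with no branch in $V(f)$. So the cycles $\Gamma_S$ and the numbers $j_S$ are defined. Take $\epsilon$ so small that $B\cap Z\subseteq\{\0\}$ and that (C) applies to $\tstrat$. Let $D$ be the disk of (C), with radius $\delta$.

\medskip

\noindent{\it Step 1: the boundary.} For small $\delta$,
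$$c\,dr+b\,dg\in\Lambda\ \text{ at a point of }\ \partial B\cap\{|f|,|g|\leq\delta\}\quad\Longrightarrow\quad b=c=0.\leqno(\dagger)$$
Indeed, we may normalize $|b|^2+c^2=1$, and so, by compactness, it suffices to check this at points $x\in\partial B\cap X\cap V(f,g)$. Let $T\in\tstrat$ contain $x$. Both $dg$ and, by Lemma \ref{lem:af}, the covectors of $\Lambda$ vanish on $T_xT$, while $dr$ does not. Thus $c=0$. Then $b=0$, because $x\notin Z$.

\medskip

\noindent{\it Step 2: passing to a fiber.} Fix $\nu$ with $0<|\nu|<\delta$, and put $\Fdot_\xi:=\Fdot_{V(f-\xi)}[-1]$. By (C), the compact sets $B$, $B\cap g^{-1}(D)$, and $B\cap g^{-1}(\nu)$ are transverse along $V(f)$. Apply (C) to $g$ and $\psi_f[-1]\Fdot$, and then apply Lemma \ref{lem:transverse} to these three sets. For small $\xi\neq0$, we obtain
\begin{equation}\label{eq:stalk}
\begin{split}
H^k(\Phi(\Fdot))_\0&\cong\hyp^k\big(B,\,B\cap g^{-1}(\nu);\,\Fdot_\xi\big)\\
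&\cong\hyp^k\big(B\cap g^{-1}(D),\,B\cap g^{-1}(\nu);\,\Fdot_\xi\big),
\end{split}
\end{equation}
where the second map is restriction. The first line is the first isomorphism of the theorem.

\medskip

\noindent{\it Step 3: counting.} The hypersurface $V(f-\xi)$ is transverse to $\strat$. The strata $S_\xi:=S\cap V(f-\xi)$ therefore have the same normal slices and complex links as the strata $S$, and $m^k_{S_\xi}(\Fdot_\xi)\cong m^k_S(\Fdot)$. For small $\xi\neq0$, the function $f$ is not identically $\xi$ on any of the finitely many components of $E_S$ which meet $\pi^{-1}(B)$. As $\dim E_S\leq n+1$, no component of $\Lambda^f_S\cap V(f\circ\pi-\xi)$ near $B$ lies in $E_S$. Thus, near $B$, there is an equality of cycles
$$\Lambda^f_S\cdot V(f\circ\pi-\xi)=\big[\,\overline{T^*_{S_\xi}\U}\,\big].$$
In particular, by (B), $SS(\Fdot_\xi)$ is the part of $\Lambda$ over $V(f-\xi)$.

Now apply Proposition \ref{prop:count} to $\Fdot_\xi$ and $g$. Assumption a is $(\dagger)$. The set $B\cap\Gamma\cap V(f-\xi)$ is finite and tends to $\0$ with $\xi$. So, for small $\xi$, it equals $P$ and Assumption b holds. Finally, by the projection formula and conservation of number,
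$$n_{S_\xi}=\sum_{x\in P}\big(\Lambda_S^f\cdot V(f\circ\pi-\xi)\cdot\im dg\big)_{d_xg}=\sum_{x\in P}\big(\Gamma_S\cdot V(f-\xi)\big)_x=j_S .$$
Together with \eqref{eq:stalk}, this is the formula.
\end{proof}

\begin{proof}[Proof of Item 1]
We have $Z\subseteq V(g)$ by \eqref{eq:ZinVg}. Item 2 may be applied with any point $p\in X\cap V(f,g)$ as the origin. It shows that $\Phi(\Fdot)_p$ is zero if $p\notin Z$, and is non-zero if $p$ is an isolated point of $Z$. As $Z$ is closed, it remains to show that $\Phi(\Fdot)_p\neq0$ for a dense set of points $p\in Z$.

Let $T\in\tstrat$ be open in $Z$, and let $d:=\dim T$. Near a given point of $T$, choose a linear map $h:\C^{n+1}\to\C^d$ which is a local isomorphism on $T$. For $p\in T$ near that point, put $N:=h^{-1}(h(p))$. By Sard's theorem, applied to $h\circ\pi$ on the strata of the sets $E_S$, almost every such $p$ satisfies
\begin{equation}\label{eq:generic}
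\dim\big(E_S\cap\pi^{-1}(N)\big)\leq n+1-d\qquad\text{for all }S\in\strat^o.
\end{equation}
Fix such a $p$, and work near it. Then $Z\cap N=\{p\}$, and $N$ is transverse to $\tstrat$. The strata $S\cap N$ have, up to a shift, the same Morse modules as the strata $S$. Two applications of Lemma \ref{lem:transverse} give $\Phi(\Fdot)_p\cong\Phi(\Fdot_{|_N})_p$. So it suffices to show that $p$ is an isolated point of $V(f)\cap\Gamma_N$, where $\Gamma_N$ is the polar set of $\Fdot_{|_N}$ in the ambient space $N$.

Let $\rho:\pi^{-1}(N)\to T^*N$ be the restriction of covectors. By transversality, $\rho$ is injective on the conormal spaces of the strata of $\tstrat$. We claim that, for $S\in\strat^o$,
\begin{equation}\label{eq:slice}
\rho\big(\Lambda^f_S\cap\pi^{-1}(N)\big)=\overline{T^*_{S\cap N}N+\C\,d(f_{|_N})}.
\end{equation}
Every component of $\Lambda^f_S\cap\pi^{-1}(N)$ has dimension at least $n+2-d$. By \eqref{eq:generic}, the part over $S\cap N$ is therefore dense, and $\rho$ maps this part onto $T^*_{S\cap N}N+\C\,d(f_{|_N})$. By Lemma \ref{lem:af}, $\rho$ kills no non-zero covector of $\Lambda^f_S$ at $p$. Hence, near $p$, an inequality $|\eta|\leq{\rm const}\cdot|\rho(\eta)|$ holds on the closed conic set $\Lambda^f_S\cap\pi^{-1}(N)$, and the image of this set is closed. This proves \eqref{eq:slice}.

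At a point $x\in N\cap X\cap V(f,g)$, both $d_xg$ and the covectors of $\Lambda$ are conormal to the $\tstrat$-stratum through $x$. By \eqref{eq:slice} and the injectivity of $\rho$, we see that $x\in\Gamma_N$ if and only if $x\in\Gamma$. Using \eqref{eq:ZinVg} on $N$, we conclude that, near $p$,
$$V(f)\cap\Gamma_N=V(f,g)\cap\Gamma_N=Z\cap N=\{p\},$$
as required.
\end{proof}

\begin{rem}\label{rem:recover}
The three results of \cite{singenrich} mentioned in Section \ref{sec:intro} now follow. Given $\Adot$ on $Y$, let $\Fdot$ be the pull-back of $\Adot[1]$ to $Y\times\C$, and let $f$ be the second projection. Then $\psi_f[-1]\Fdot\cong\Adot$, and Main Theorem \ref{main1} gives the support of $\phi_g[-1]\Adot$ and its isolated stalks. For general $f$, choose $g$ to have a Morse point on a stratum $T\subseteq V(f)$ of a Whitney $a_f$ refinement of $\strat$. The formula then computes $m^k_T(\psi_f[-1]\Fdot)$, and $j_S$ is the multiplicity of $\overline{T^*_T\U}$ in $\Lambda_S^f\cdot V(f\circ\pi)$.
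\end{rem}

\section{The Discriminant and the Second Main Theorem}\label{sec:discrim}

In this section, $\dim_\0Z\leq0$. We keep $B$, $D$, and $\delta$ as in the proof of Item 2, and use coordinates $(u,v)$ on the target of $(g,f)$.

\begin{proof}[Proof of Main Theorem \ref{main2}]
By Lemma \ref{lem:af}, $dr$ lies in no $\Lambda^g_S$ along $\partial B\cap V(g)$. After decreasing $\delta$, this also holds on $\partial B\cap g^{-1}(D)$. Suppose that
$$c\,dr+a\,df+b\,dg\in\overline{T^*_S\U}$$
at a point of $\partial B\cap\{|f|,|g|\leq\delta\}$, with $S$ visible. If $S\not\subseteq V(f)$, then $c\,dr+b\,dg\in\Lambda$, and $c=0$ by $(\dagger)$. If $S\subseteq V(f)$, then $df$ is conormal to $S$, so $c\,dr\in\Lambda^g_S$, and again $c=0$.

Let $\Gdot:=R(g,f)_*\Fdot_B$ on $\Int D\times\Int D$. By (A) and the previous paragraph, if $b\,du+a\,dv$ is a non-zero covector of $SS(\Gdot)$, then $b\,dg+a\,df\in SS(\Fdot)$ at some point $x\in B$ of the fiber. In particular, $\Gdot$ has locally constant cohomology outside of $\Delta$.

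By \eqref{eq:offV}, $\Sigma$ and $\Gamma$ agree outside of $V(f)$. On the germ of $\Sigma\cap V(f)$, the function $g$ either vanishes identically or takes all small values. Hence, for $\delta\ll\epsilon\ll1$, the set $\Delta\cup\{\0\}$ is the union of $\{\0\}$, the curve $(g,f)(B\cap\Gamma)$, and possibly the axis $v=0$; and it is smooth away from the origin.

The covector $b\,dg+a\,df$ above vanishes on $T_xT$, where $T\in\tstrat$ contains $x$. If $f(x)\neq0$, then $T$ is open in the curve $\Gamma$ and $f$ is a local coordinate on $T$, so $b\,du+a\,dv$ is conormal to $\Delta$. If $f(x)=0$ and $g(x)\neq0$, then $df$ vanishes on $T_xT$ and $dg$ does not, so $b=0$, with the same conclusion.

Thus $SS(\Gdot)$ lies in the union of the conormal bundles of the three strata in the theorem. These form a $\mu$-stratification, so the cohomology of $\Gdot$ is locally constant on each of them (\cite{kashsch}, 8.4.1). The stalks are finitely generated, because the fibers are compact and semianalytic.
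\end{proof}

The three formulas which Massey reads from the Cerf diagram follow from Proposition \ref{prop:count} by moving the base point. Let $\widehat\Gamma_S$ be the cycle $\Gamma_S$ with its components in $V(g)$ deleted. For $q\in\{f,g\}$, put
$$M^k(q):=\bigoplus_{S\in\strat^o}m^k_S(\Fdot)^{\,(\widehat\Gamma_S\cdot V(q))_\0}.$$

\begin{cor}[\cite{enrichpolar}, Corollary 4.15]
For $0<|\xi|,|\nu|\ll\epsilon\ll1$,
\begin{enumerate}
\item $\hyp^{k-1}\big(B\cap V(f-\xi),\,B\cap V(f-\xi,g);\,\Fdot\big)\cong M^k(f)$;
\item $\hyp^{k-1}\big(B\cap V(g-\nu),\,B\cap V(g-\nu,f);\,\Fdot\big)\cong M^k(g)$;
\item $H^k(\phi_f[-1]\psi_g[-1]\Fdot)_\0\cong M^k(g)\oplus H^k(\psi_g[-1]\phi_f[-1]\Fdot)_\0$.
\end{enumerate}
\end{cor}

\begin{proof}
By Step 2 in Section \ref{sec:main}, replacing $B$ by $B\cap g^{-1}(D)$ does not change the hypercohomology of $\Fdot_\xi$. Step 3, with the base point $0$ in place of $\nu$, then gives Item 1, since the points of $\Gamma$ in $V(g)$ are now excluded from $P$.

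For Item 2, let $\Adot:=\Fdot_{V(g-\nu)}[-1]$. Step 2 and the first paragraph of Step 3 did not use the hypothesis on $Z$, and so they hold with $f$ and $g$ exchanged. In particular, near $B$, $SS(\Adot)$ is the part of $SS(\Fdot)+\C\,dg$ over $V(g-\nu)$. We apply Proposition \ref{prop:count} to $\Adot$ and $f$, with base point $0$. If $c\,dr+a\,df\in SS(\Adot)$ at a point of $\partial B\cap f^{-1}(D-\{0\})$, then $c\,dr+a\,df+b\,dg\in SS(\Fdot)$ for some $b$. By \eqref{eq:offV} and $(\dagger)$, $b=c=0$, and then $a=0$. This is Assumption a. The set $P$ is $B\cap\Gamma\cap V(g-\nu)$, which is finite and tends to $\0$ with $\nu$. This gives Assumption b.

Item 2 follows once we know that $\pi_*(\Lambda^g_S\cdot\im df)=\Gamma_S$ outside of $V(fg)$. There, $(\omega,a)\mapsto\omega+a\,df$ is a finite, generically one-to-one map of $\overline{T^*_S\U}\times\C$ onto $\Lambda^f_S$, and likewise for $g$. By the projection formula, our two cycles are the push-forwards of the intersection cycles defined on $\overline{T^*_S\U}\times\C$ by
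$$\omega+a\,dg-df=0\qquad\text{and}\qquad\omega+a\,df-dg=0 .$$
On both of them, $a\neq0$. The involution $(\omega,a)\mapsto(-\omega/a,1/a)$ exchanges the two systems of equations, up to a unit. So the cycles agree.

For Item 3, take $0<|\nu|\ll|\xi|<\delta$ and $\Gdot:=Rf_*\Adot_B$. Comparing Lemma \ref{lem:disk} for the base points $\xi$ and $0$, we find that
$$\hyp^k(D,\{\xi\};\Gdot)\cong\hyp^k(D,\{0\};\Gdot)\oplus H^k(\phi_v[-1]\Gdot)_0 .$$
The left side is $H^k(\phi_f[-1]\psi_g[-1]\Fdot)_\0$, by \eqref{eq:stalk} with $f$ and $g$ exchanged. The first summand is $M^k(g)$, as we have just shown. By proper push-forward and Lemma \ref{lem:transverse}, the second is $\hyp^{k-1}(B\cap g^{-1}(\nu);\phi_f[-1]\Fdot)$, which is $H^k(\psi_g[-1]\phi_f[-1]\Fdot)_\0$ by (C).
\end{proof}

\end{document}
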